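\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Gr{{\rm Gr}}
\def\tF{{\tilde F}}
\def\Bound{{\rm Bound}}
\def\id{{\rm id}}
\def\Mat{{\rm Mat}}
\def\Hom{{\rm Hom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Amplituhedron varieties and graphs of projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lam expressed the cohomology class of an amplituhedron variety through the truncation of an affine Stanley symmetric function. We give a short proof of his theorem that needs no transversality theorem and no products of Schubert classes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The complex Grassmannian $\Gr(k,n)$ contains a {\it positroid variety} $\Pi_f$ for each bounded affine permutation $f \in \Bound(k,n)$ \cite{Pos,KLS}. By a theorem of Knutson, Lam, and Speyer \cite{KLS}, the class of $\Pi_f$ is represented by the {\it affine Stanley symmetric function} $\tF_f$ of \cite{LamAff}. The definitions are recalled in Section \ref{sec:main}.

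Let $k,m,\ell$ be positive integers and let $n=k+m+\ell$. A linear map $Z:\C^n \to \C^{k+m}$ gives a rational map $X \mapsto Z(X)$ from $\Gr(k,n)$ to $\Gr(k,k+m)$. Maps of this kind define the amplituhedron of Arkani-Hamed and Trnka \cite{AT}. For general $Z$, write $Y_f$ for the closure of the image of $\Pi_f$. If $\dim Y_f = \dim \Pi_f$, then $Y_f$ is called an {\it amplituhedron variety}, and $d_f$ denotes the degree of $\Pi_f$ over $Y_f$. Otherwise we put $d_f=0$.

The integral cohomology $H^*(\Gr(k,n))$ has a basis of Schubert classes, which are represented by the Schur functions $s_\lambda$ with $\lambda \subseteq (n-k)^k$. The {\it truncation} is the additive map $\tau_{k+m}:H^*(\Gr(k,n)) \to H^*(\Gr(k,k+m))$ given by
$$
\tau_{k+m}(s_\lambda)=
\begin{cases}
s_{(\lambda_1-\ell,\ldots,\lambda_k-\ell)} & \text{if $\lambda_k \geq \ell$,}\\
0 & \text{if $\lambda_k<\ell$.}
\end{cases}
$$
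For instance, when $k=m=2$ and $\ell=1$, it sends $s_{(3)}+2s_{(2,1)}$ to $2s_{(1)}$. The purpose of this paper is to give a simpler proof of the main theorem of \cite{Lam}.

\begin{theorem}[Lam]\label{thm:intro}
For general $Z$, the number $d_f$ does not depend on $Z$, and $d_f\,[Y_f]=\tau_{k+m}(\tF_f)$. In particular, $Y_f$ is an amplituhedron variety exactly when $\tau_{k+m}(\tF_f)\neq 0$.
\end{theorem}

Lam's proof, which is also outlined in \cite{LamCDM}, is the only earlier one we know. It finds each coefficient of $[Y_f]$ by counting the points where $Y_f$ meets a Schubert variety and comparing with a count in $\Gr(k,n)$. Most of the work \cite[Lemma 3.3]{Lam} goes into showing that both intersections are transverse, that the one in $\Gr(k,n)$ avoids the indeterminacy locus, and that each point counted in $Y_f$ has exactly $d_f$ preimages. This takes Kleiman's transversality theorem \cite{Kle}, its version for families, generic flatness, and generic smoothness.

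We show instead that, for any subvariety $W \subseteq \Gr(k,n)$, the class of a general projection of $W$, multiplied by the degree, is an {\it additive function of $[W]$}. This takes one dimension count, and the only transversality involved is automatic: the graph of a morphism is transverse to the fibers of the projection to its source. We may then take $W$ to be a Schubert variety, and there the two cases in the definition of $\tau_{k+m}$ are linear algebra. If $\lambda_k\geq\ell$, the Schubert variety is mapped isomorphically to another one. If $\lambda_k<\ell$, its dimension drops. The argument also gives an explicit condition on $Z$ under which the formula holds (Section \ref{sec:other}).

Letting a rational map act on cohomology through its graph is a classical device; see \cite[Chapter 16]{FulIT} and \cite{Roe}. Our dimension count is the usual incidence argument, as in \cite{Kle}, and similar incidence varieties appear in \cite[Section 3]{PS} and \cite[Section 2.4]{LLZ}. Pratt and Sturmfels \cite[Section 3]{PS} prove a related degree formula when $\dim W=km-1$, by slicing with subGrassmannians, and they observe both kinds of behavior for the Schubert threefolds of $\Gr(2,5)$. The map $\Phi$ in Lemma \ref{lem:degree} is taken from Lam's proof. No result of \cite{Lam} is used.

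\section{Projections of Schubert varieties}\label{sec:schubert}
Varieties are complex, quasi-projective, and irreducible, subvarieties are closed, and $\dim\emptyset=-\infty$. The {\it degree} of a morphism of varieties $\phi:A\to B$ is the degree of the function field of $A$ over that of $\overline{\phi(A)}$ if these two varieties have equal dimension, and is $0$ otherwise. We recall how it is read off from the fibers \cite[Proposition 7.16 and Theorem 11.12]{Har}:
\begin{itemize}
\item[($*$)] For all $a$ in a dense open subset of $A$, the fiber of $\phi$ through $a$ has exactly $\deg\phi$ points if $\deg\phi>0$, and is infinite if $\deg\phi=0$.
\end{itemize}

Put $G=\Gr(k,n)$, $G'=\Gr(k,k+m)$, and $\Mat=\Hom(\C^n,\C^{k+m})$. A statement holds for {\it general} $Z$ if it holds on a nonempty Zariski-open subset of $\Mat$. Let
$$
E_Z=\{X\in G \mid Z \text{ is not injective on } X\}.
$$
For a subvariety $W\subseteq G$ not contained in $E_Z$, let $Z_W:W\setminus E_Z\to G'$ be the morphism $X\mapsto Z(X)$, and let $\tau_Z(W)$ be the closure of its image. Our goal is the formula
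\begin{equation}\label{eq:goal}
\deg(Z_W)\,[\tau_Z(W)]=\tau_{k+m}([W]).
\end{equation}

Fix a complete flag $F_1\subset\cdots\subset F_n=\C^n$. The Schubert variety $\Omega_\lambda\subseteq G$ consists of the $k$-planes that have a basis $v_1,\ldots,v_k$ with
\begin{equation}\label{eq:schubert}
v_i\in F_{n-k+i-\lambda_i} \qquad (1\leq i\leq k).
\end{equation}
Its class is $s_\lambda$ \cite[Section 9.4]{Ful}.

\begin{lemma}\label{lem:schubert}
If $Z$ is injective on $F_{k+m}$, then \eqref{eq:goal} holds for $W=\Omega_\lambda$.
\end{lemma}
\begin{proof}
The plane $F_k$ lies in $W\setminus E_Z$, so $Z_W$ is defined.

Suppose $\lambda_k\geq\ell$, and put $\mu_i=\lambda_i-\ell$. Then \eqref{eq:schubert} reads $v_i\in F_{m+i-\mu_i}$, so $W$ is the Schubert variety indexed by $\mu$ in the Grassmannian of $k$-planes in $F_{k+m}$. Since $Z:F_{k+m}\to\C^{k+m}$ is an isomorphism, $\deg(Z_W)=1$ and $[\tau_Z(W)]=s_\mu$.

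Suppose $\lambda_k<\ell$. Then $n-\lambda_k>k+m$, so $F_{n-\lambda_k}$ contains a nonzero vector $u\in\ker Z$. Given $X\in W\setminus E_Z$ with a basis as in \eqref{eq:schubert}, the planes
$$
{\rm span}(v_1,\ldots,v_{k-1},v_k+tu), \qquad t\in\C,
$$
all have image $Z(X)$ and lie in $W\setminus E_Z$. They are distinct because $u\notin X$. So every nonempty fiber of $Z_W$ is infinite, and $\deg(Z_W)=0$.
\end{proof}

\section{The graph of a projection}\label{sec:graph}
We use the following basic properties of the class of a subvariety.

\begin{theorem}[{\cite[Appendix B]{Ful}}]\label{thm:classes}
Let $M$ and $N$ be nonsingular projective varieties, and let $A,A'\subseteq M$ be subvarieties.
\begin{enumerate}
\item[(a)] The class $[A]$ is nonzero, it is unchanged when $A$ is translated by an element of a connected group acting on $M$, and its pullback to $M\times N$ is $[A\times N]$.
\item[(b)] For a morphism $q:M\to N$, we have $q_*[A]=\deg(q|_A)\,[q(A)]$.
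\item[(c)] If $A\cap A'$ is irreducible, and $A$ and $A'$ are nonsingular and transverse along a dense open subset of it, then $[A]\cdot[A']=[A\cap A']$.
\end{enumerate}
\end{theorem}

Let $W\subseteq G$ be a subvariety. For $Z\in\Mat$, consider the closed set
$$
B_Z=\{(X,Y)\in (W\cap E_Z)\times G' \mid Z(X)\subseteq Y\}.
$$
Call $Z$ {\it admissible} for $W$ if $Z$ is surjective and $\dim B_Z<\dim W$. Since $B_Z$ maps onto $W\cap E_Z$, this implies that $W\not\subseteq E_Z$.

\begin{lemma}\label{lem:count}
A general $Z$ is admissible for $W$.
\end{lemma}
\begin{proof}
Let
$$
I=\{(X,Y,Z)\in W\times G'\times\Mat \mid Z(X)\subseteq Y\}.
$$
Its fiber over $(X,Y)$ is the kernel of the surjection $\Mat\to\Hom(X,\C^{k+m}/Y)$, whose target has dimension $km=\dim G'$. Hence $I$ is a vector bundle over $W\times G'$, and is irreducible of dimension $\dim W+\dim\Mat$. The condition $X\in E_Z$ defines a closed subset $B\subseteq I$, which omits the triples $(X,Z(X),Z)$ with $Z$ injective on $X$. Thus $\dim B<\dim W+\dim\Mat$, and the fiber $B_Z$ of $B$ over a general $Z$ has dimension less than $\dim W$. A general $Z$ is also surjective.
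\end{proof}

\begin{proposition}\label{prop:main}
If $Z$ is admissible for $W$, then \eqref{eq:goal} holds.
\end{proposition}
\begin{proof}
Let $p$ and $q$ be the projections of $G\times G'$ to $G$ and $G'$. For surjective $Z$, let $\Gamma_Z\subseteq G\times G'$ be the closure of the graph of $Z_G:G\setminus E_Z\to G'$. The surjective maps form one orbit of the connected group $GL(n)$, and $\Gamma_{Z\circ g^{-1}}=(g\times\id)(\Gamma_Z)$. So the additive map
$$
T:H^*(G)\to H^*(G'), \qquad T(\alpha)=q_*\bigl([\Gamma_Z]\cdot p^*\alpha\bigr),
$$
does not depend on $Z$.

Let $Z$ be admissible for $W$, and put $C=\Gamma_Z\cap(W\times G')$. The closed condition $Z(X)\subseteq Y$ holds on $\Gamma_Z$, and it forces $Y=Z(X)$ when $X\notin E_Z$. Therefore $C$ is the union of the graph of $Z_W$ and a subset of $B_Z$. Since $\Gamma_Z$ has codimension $\dim G'$ in the nonsingular variety $G\times G'$, each component of $C$ has dimension at least $\dim W$, and so cannot lie in $B_Z$. Hence $C$ is the closure of the graph of $Z_W$. In particular, $C$ is irreducible, $q(C)=\tau_Z(W)$, and $\deg(q|_C)=\deg(Z_W)$.

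Let $X$ be any nonsingular point of $W\setminus E_Z$, and let $Y=Z(X)$. Near $(X,Y)$ the variety $\Gamma_Z$ is the graph of a morphism, so it is nonsingular there and its tangent space maps onto that of $G$. The tangent space of $W\times G'$ contains that of $\{X\}\times G'$. The two varieties are thus transverse at $(X,Y)$, and Theorem \ref{thm:classes} gives
\begin{equation}\label{eq:linear}
T([W])=q_*\bigl([\Gamma_Z]\cdot[W\times G']\bigr)=q_*[C]=\deg(Z_W)\,[\tau_Z(W)].
\end{equation}

It remains to identify $T$. A general $Z$ is injective on $F_{k+m}$, and is admissible for $\Omega_\lambda$ by Lemma \ref{lem:count}. Comparing \eqref{eq:linear} for $\Omega_\lambda$ with Lemma \ref{lem:schubert}, we get $T(s_\lambda)=\tau_{k+m}(s_\lambda)$. The classes $s_\lambda$ span $H^*(G)$, so $T=\tau_{k+m}$.
\end{proof}

\begin{lemma}\label{lem:degree}
There is an integer $d$ such that $\deg(Z_W)=d$ for general $Z$.
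\end{lemma}
\begin{proof}
Let $d$ be the degree of the morphism $\Phi(X,Z)=(Z(X),Z)$, defined on the dense open subset of $W\times\Mat$ where $X\notin E_Z$. The fiber of $\Phi$ through $(X,Z)$ is a copy of the fiber of $Z_W$ through $X$. Let $V$ be the open set that ($*$) provides for $\Phi$. For general $Z$, the open set $\{X\in W\mid (X,Z)\in V\}$ is nonempty, so it meets the open set that ($*$) provides for $Z_W$. Counting the fiber through a common point gives $\deg(Z_W)=d$.
\end{proof}

\section{Classes of amplituhedron varieties}\label{sec:main}
\subsection{Positroid varieties and affine Stanley symmetric functions}
The set $\Bound(k,n)$ consists of the bijections $f:\Z\to\Z$ such that $f(i+n)=f(i)+n$ and $i\leq f(i)\leq i+n$ for all $i$, and $\sum_{i=1}^n(f(i)-i)=kn$. Write $X\in\Gr(k,n)$ as the row span of a $k\times n$ matrix, with columns indexed modulo $n$. Let $f_X(i)$ be the least $j\geq i$ for which column $i$ lies in the span of columns $i+1,\ldots,j$. Then $\Pi_f$ is the closure of $\{X\mid f_X=f\}$.

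For $f\in\Bound(k,n)$, the bijection $w(i)=f(i)-k$ belongs to the affine symmetric group, whose simple reflections we denote by $t_i$ for $i\in\Z/n\Z$. A product of distinct simple reflections is {\it cyclically decreasing} if $t_{i+1}$ precedes $t_i$ whenever both appear. The coefficient of $x_1^{a_1}\cdots x_r^{a_r}$ in the symmetric function $\tF_f$ is the number of length-additive factorizations $w=w_1\cdots w_r$ in which $w_j$ is cyclically decreasing of length $a_j$ \cite{LamAff}.

\begin{theorem}[\cite{KLS}]\label{thm:KLS}
The set $\Pi_f$ is irreducible, and $\tF_f$ represents its class in $H^*(\Gr(k,n))$.
\end{theorem}

As in \cite{Lam}, the second assertion serves only to rewrite $[\Pi_f]$ as $\tF_f$.

\subsection{The main theorem}
Taking $W=\Pi_f$, we have $Y_f=\tau_Z(W)$ and $d_f=\deg(Z_W)$. Here is Theorem \ref{thm:intro} in the detailed form of \cite[Theorem 4.2]{Lam}.

\begin{theorem}\label{thm:main}
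For each $f\in\Bound(k,n)$, there is a nonempty Zariski-open set $U\subseteq\Mat$ on which $d_f$ is constant and the following statements hold.
\begin{enumerate}
\item If $\tau_{k+m}(\tF_f)=0$, then $\dim Y_f<\dim\Pi_f$.
\item If $\tau_{k+m}(\tF_f)\neq0$, then $\dim Y_f=\dim\Pi_f$ and
$$
[Y_f]=\frac{1}{d_f}\,\tau_{k+m}(\tF_f).
$$
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemmas \ref{lem:count} and \ref{lem:degree}, we can choose $U$ so that each $Z\in U$ is admissible for $\Pi_f$ and $d_f$ is constant on $U$. Proposition \ref{prop:main} and Theorem \ref{thm:KLS} give $d_f\,[Y_f]=\tau_{k+m}(\tF_f)$ for $Z\in U$. The class $[Y_f]$ is a nonzero element of the free abelian group $H^*(G')$. So $\tau_{k+m}(\tF_f)$ vanishes exactly when $d_f=0$, that is, exactly when $\dim Y_f<\dim\Pi_f$.
\end{proof}

Since $\Bound(k,n)$ is finite, one set $U$ serves for all $f$. The same proof applies with any subvariety $W$ and its class in place of $\Pi_f$ and $\tF_f$, which is the generality of \cite[Proposition 3.5]{Lam}.

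\section{Non-generic projections}\label{sec:other}
Lam \cite[Problem 5.2]{Lam} asks for the class of the image of $\Pi_f$ under every surjective $Z$. We do not settle this, but Proposition \ref{prop:main} extends his formula to an explicit set of maps.

\begin{corollary}
Let $W\subseteq\Gr(k,n)$ be a subvariety, and let $Z$ be surjective. Suppose that
$$
\dim\{X\in W\mid \dim(X\cap\ker Z)=r\}<\dim W-rm \qquad (1\leq r\leq k).
$$
Then $\deg(Z_W)\,[\tau_Z(W)]=\tau_{k+m}([W])$.
\end{corollary}
\begin{proof}
If $X\in W$ and $\dim(X\cap\ker Z)=r\geq1$, the fiber of $B_Z$ over $X$ is the Grassmannian of $r$-planes in $\C^{k+m}/Z(X)\cong\C^{m+r}$, which has dimension $rm$. So the hypothesis says that $Z$ is admissible for $W$.
\end{proof}

The inequalities have to be strict. For $k=m=\ell=1$, let $W$ be a nonsingular plane conic and let $Z$ be the projection from a point of $W$. Both sides of the inequality for $r=1$ are then $0$. The map $Z_W$ is birational onto the projective line, whereas $\tau_2([W])$ is twice the class of that line.

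\end{document}
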